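\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Sier}{\mathscr{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Generic Menger curves are QS co-Hopfian]{Generic Menger curves and
Sierpi\'nski spaces are quasisymmetrically co-Hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hakobyan's theorem that the Menger curve and the
Sierpi\'nski spaces carry quasisymmetrically co-Hopfian metrics. The image
of any of these sets under a generic homeomorphism of the ambient Euclidean
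space has no quasisymmetric self-embedding except the identity. The proof
uses Baire's theorem and invariance of domain. It also yields uncountably
many quasisymmetric equivalence classes, and a variant yields an Ahlfors
regular geodesic Menger curve with the same rigidity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{QS co-Hopfian Menger curves}
Self-similar fractals contain small copies of themselves. Questions about
boundaries of hyperbolic groups led Merenkov \cite{Mer} to ask whether a
change of metric can remove all such copies, even those distorted by a
quasisymmetric (QS) map. He called a metric space \emph{QS co-Hopfian} if
all its QS self-embeddings are surjective, constructed a Sierpi\'nski carpet
with this property, and left open the case of the Menger curve
$\M\subset\R^3$. That case was settled by Hakobyan
\cite[Theorem~1.1]{Hak}. We give a new proof of his theorem, in the
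following stronger form.

\begin{theorem}\label{thm:menger}
The Menger curve carries a QS co-Hopfian metric compatible with its
topology. In fact, there is a homeomorphism $h$ of $\R^3$ such that the
identity is the only QS embedding of $h(\M)$, with the Euclidean metric,
into itself.
\end{theorem}

Theorem \ref{thm:menger} follows from Theorem \ref{thm:generic}, which is
proved in Section \ref{sec:generic}.

The example in \cite{Hak} is the double of a cube with infinitely many
slits. It is identified with $\M$ by Anderson's theorem. Modulus estimates
and Tyson's theorem show that its QS self-embeddings preserve a family of
fibers, and surjectivity comes from a topological classification of the
fibers. The proof below needs none of these steps. Its idea is as follows.
A self-embedding other than the identity sends some piece $A$ of the space
into a disjoint piece $B$. By a small perturbation we can make $A$ as dense
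as we like in a fixed ball, without moving $B$. If embeddings of $A$ into
$B$ with a fixed bound on distortion survived all these perturbations, then
a limit of them would embed the ball into $B$, which is impossible.
Countably many pairs of pieces and bounds suffice, so Baire's theorem
excludes them all at once.

The same argument recovers \cite[Theorem~1.2]{Hak}, again with examples in
$\R^3$.

\begin{theorem}\label{thm:uncountable}
There are uncountably many pairwise QS inequivalent subsets of $\R^3$ that
are homeomorphic to $\M$ and QS co-Hopfian.
\end{theorem}

Hakobyan's example is also Ahlfors regular and geodesic. These properties
are not part of his theorem, but the category method can provide them too.

\begin{theorem}\label{thm:regular}
There is an Ahlfors regular geodesic metric space homeomorphic to $\M$
whose only QS self-embedding is the identity.
\end{theorem}

\subsection{QS co-Hopfian Sierpi\'nski spaces}
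Since the argument uses nothing specific to $\M$, it applies without change
to the $n$-dimensional Sierpi\'nski space $\Sier_n\subset\R^{n+1}$. The next
result contains Merenkov's theorem ($n=1$) and its extension to all $n$ in
\cite[Theorem~1.4]{Hak}.

\begin{theorem}\label{thm:sierpinski}
For every $n\geq1$ there is a homeomorphism $h$ of $\R^{n+1}$ such that the
identity is the only QS embedding of $h(\Sier_n)$ into itself.
\end{theorem}

\subsection{Rigid spaces and Baire category}
Making a space rigid by preventing its pieces from mapping into one another
is an old idea in continuum theory, cf.\ \cite{dGW,Cook}. The use of Baire's
theorem in spaces of embeddings is classical as well, cf.\ \cite{HW}. For
generic compact metric spaces and generic metrics see Rouyer \cite{Rou} and
Ishiki \cite{Ish}. It is a familiar phenomenon that generic sets are as
thick as possible at suitable scales; see Feng and Fraser \cite{FF} for the
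case of graphs. Passing to a limit in order to obstruct QS embeddings is the
method of weak tangents, cf.\ \cite{Li}, although we will not need to
rescale. A probabilistic relative of our results is the theorem of Miller
and Tian \cite{MT} that the Brownian sphere almost surely has no nontrivial
QS automorphisms. Their proof is analytic and quite different.

Section \ref{sec:prelim} contains the definitions and three standard
lemmas. Theorems \ref{thm:menger} and \ref{thm:sierpinski} are proved in
Section \ref{sec:generic}, and a reader interested only in these may stop
there. Theorems \ref{thm:uncountable} and \ref{thm:regular} are proved in
Sections \ref{sec:uncountable} and \ref{sec:regular}. Section
\ref{sec:remarks} contains some remarks.

\section{Background and Preliminaries}\label{sec:prelim}

Subsets of $\R^N$ carry the Euclidean metric. A \emph{continuum} is a
compact connected metric space with more than one point. We will use
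\emph{Baire's theorem} (in a complete metric space, a countable union of
closed nowhere dense sets has dense complement) and \emph{invariance of
domain} (a continuous injective map from an open subset of $\R^N$ to $\R^N$
has open image). A property holds for a \emph{generic} point if it holds
outside a countable union of closed nowhere dense sets.

\subsection{The Menger curve and Sierpi\'nski spaces}
Cut $[0,1]^3$ into $27$ equal cubes, keep the $20$ that meet an edge of
$[0,1]^3$, and repeat in each cube kept. The limit set is $\M$. Similarly,
$\Sier_n$ is obtained by cutting $[0,1]^{n+1}$ into $3^{n+1}$ equal cubes,
keeping all but the central one, and repeating. All we need to know about
these sets is that they are continua of Lebesgue measure zero, and hence
are nowhere dense and have no isolated points.

\subsection{QS maps and bi-H\"older maps}
An embedding $f$ between metric spaces is \emph{quasisymmetric} if there is
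a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
 \frac{d(f(x),f(y))}{d(f(x),f(z))}\leq
 \eta\left(\frac{d(x,y)}{d(x,z)}\right)\qquad\text{whenever }x\neq z.
\]
Its inverse is then QS as well. (Asking only that $\eta$ be increasing
gives the same class of maps between connected subsets of $\R^N$, by
\cite[Theorem~10.19]{Hei}.)

Let $k\geq1$ be an integer. A map $f$ between bounded subsets of $\R^N$ will
be called a \emph{$k$-map} if for all $x,y$ in its domain
\begin{equation}\label{eq:kmap}
 |f(x)-f(y)|\leq k|x-y|^{1/k}
 \quad\text{and}\quad
 |x-y|\leq k|f(x)-f(y)|^{1/k}.
\end{equation}
Such a map is continuous and injective, but need not be onto. A
\emph{bi-H\"older embedding} is a map that is a $k$-map for some $k$. The
following fact goes back to Tukia and V\"ais\"al\"a \cite{TV}; see also
\cite[Chapter~11]{Hei}.

\begin{lemma}\label{lem:holder}
Every QS embedding $f$ of a continuum $X\subset\R^N$ into $\R^N$ is
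bi-H\"older.
\end{lemma}

\begin{proof}
Choose $\lambda\in(0,1)$ with $\eta(\lambda)\leq1/2$, define $\alpha>0$ by
$\lambda^\alpha=1/2$, and let $R=\diam X$ and $R'=\diam f(X)$. Let
$x\neq y$ be points of $X$. By connectedness there are $z_i\in X$, $i\geq0$,
with $|x-z_i|=\lambda^iR/2$. By induction $|f(x)-f(z_i)|\leq2^{-i}R'$.
Taking $i$ with $\lambda^{i+1}R<|x-y|\leq\lambda^iR$, we get
\[
 |f(x)-f(y)|\leq\eta(2)2^{-i}R'\leq2\eta(2)R'R^{-\alpha}|x-y|^\alpha .
\]
The same argument applies to $f^{-1}$ on the continuum $f(X)$. As both sets
are bounded, \eqref{eq:kmap} holds for large $k$.
\end{proof}

Next is a form of the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{lem:limit}
Fix $k$, and let $f_j:E_j\to F_j$ be $k$-maps. Suppose the sets $F_j$ are
compact and converge to a compact set $F$ in the Hausdorff metric. If $E$ is
a bounded set and $\dist(x,E_j)\to0$ for every $x\in E$, then there is a
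$k$-map $E\to F$.
\end{lemma}

\begin{proof}
For each $x$ in a countable dense subset of $E$ choose $x_j\in E_j$ with
$x_j\to x$. Along a diagonal subsequence, each of the sequences $f_j(x_j)$
converges to a point $f(x)\in F$. The inequalities \eqref{eq:kmap} pass to
the limit. In particular $f$ is uniformly continuous, so it extends to a
$k$-map $E\to F$.
\end{proof}

\subsection{Homeomorphisms of $\R^N$}
From now on $N\geq2$. For an open set $U\subset\R^N$, let $\calH(U)$ be the
group of homeomorphisms of $\R^N$ that fix every point outside $U$. We put
$D=(-1,2)^N$ and $\calH=\calH(D)$, and equip $\calH$ with the metric
\[
 \rho(g,h)=\sup|g-h|+\sup|g^{-1}-h^{-1}|.
\]
This metric is complete: a Cauchy sequence and the sequence of its inverses
converge uniformly, and the two limits are inverse to each other.

\begin{lemma}\label{lem:move}
Let $U$ be an open ball, let $P\subset U$ be infinite, and let
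$q_1,\dots,q_j\in U$ be distinct. Then $\{q_1,\dots,q_j\}\subset g(P)$ for
some $g\in\calH(U)$.
\end{lemma}

\begin{proof}
If $V$ is open and connected, then $\calH(V)$ is transitive on $V$, because
points can be pushed around inside small balls and so all orbits are open.
Suppose by induction that $g(P)$ contains $q_1,\dots,q_{j-1}$. The set
$V=U\setminus\{q_1,\dots,q_{j-1}\}$ is connected and contains a point of
$g(P)$. Compose $g$ with an element of $\calH(V)$ that moves this point to
$q_j$.
\end{proof}

\section{Generic images are QS co-Hopfian}\label{sec:generic}

\begin{theorem}\label{thm:generic}
Let $X\subset[0,1]^N$ be a compact nowhere dense set without isolated
points. For a generic $h\in\calH$, the identity is the only bi-H\"older
embedding of $h(X)$ into itself.
\end{theorem}

Theorems \ref{thm:menger} and \ref{thm:sierpinski} follow by taking $X=\M$
and $X=\Sier_n$. Indeed, $h(X)$ is then a continuum, so its QS
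self-embeddings are bi-H\"older by Lemma \ref{lem:holder}.

Theorem \ref{thm:generic} rests on one lemma. For compact sets
$A,B\subset\R^N$ let
\[
 \calF_k(A,B)=\{h\in\calH:\text{ there is a $k$-map }h(A)\to h(B)\}.
\]

\begin{lemma}[Main Lemma]\label{lem:main}
Let $A\subset D$ be an infinite compact set, and let $B\subset\R^N$ be a
nonempty compact nowhere dense set disjoint from $A$. Then $\calF_k(A,B)$
is closed and nowhere dense in $\calH$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Consider the countably many sets $X\cap\overline V$, where $V$ is an open
ball with rational center and radius that meets $X$. Call them
\emph{pieces}. Each piece is infinite, since $X$ has no isolated points. By
Lemma \ref{lem:main}, a generic $h\in\calH$ lies in none of the sets
$\calF_k(A,B)$, where $k\geq1$ and $A,B$ are disjoint pieces.

Fix such an $h$, and let $f:h(X)\to h(X)$ be a $k$-map. If $f$ is not the
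identity, then $\varphi=h^{-1}\circ f\circ h$ moves some point $x\in X$. By
continuity there are disjoint pieces $A\ni x$ and $B\ni\varphi(x)$ with
$\varphi(A)\subset B$. Then $f$ restricts to a $k$-map $h(A)\to h(B)$,
contrary to the choice of $h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
If $h_j\to h$ in $\calH$, then $h_j(A)\to h(A)$ and $h_j(B)\to h(B)$ in the
Hausdorff metric. Hence $\calF_k(A,B)$ is closed, by Lemma \ref{lem:limit}.

Suppose that it contains the $\eps$-ball about some $h$. Let $a$ be an
accumulation point of $A$. Choose an open ball $U\subset D$ centered at
$h(a)$ so small that
\[
 U\cap h(B)=\emptyset\qquad\text{and}\qquad\diam U+\diam h^{-1}(U)<\eps .
\]
For every $g\in\calH(U)$ we have $\rho(g\circ h,h)<\eps$ and
$g(h(B))=h(B)$. Consequently there is a $k$-map $g(h(A))\to h(B)$.

Let $q_1,q_2,\dots$ be a dense sequence of distinct points of $U$. The set
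$h(A)\cap U$ is infinite, so by Lemma \ref{lem:move} we may choose $g$ with
$\{q_1,\dots,q_j\}\subset g(h(A))$. Thus for every $j$ there is a $k$-map
\[
 \{q_1,\dots,q_j\}\to h(B).
\]
Lemma \ref{lem:limit} now gives a $k$-map $U\to h(B)$. Its image is open in
$\R^N$ by invariance of domain. This is a contradiction, because $h(B)$ is
nowhere dense.
\end{proof}

\section{Quasisymmetric equivalence classes}\label{sec:uncountable}

\begin{proof}[Proof of Theorem \ref{thm:uncountable}]
Suppose that the QS co-Hopfian subsets of $\R^3$ homeomorphic to $\M$ form
only countably many QS classes, with representatives $B_1,B_2,\dots$. Each
$B_i$ is nowhere dense, since $\M$ contains no $3$-ball by invariance of
domain. After translating the $B_i$ we may assume that they miss $D$, so
that $h(B_i)=B_i$ for all $h\in\calH$. By Theorem \ref{thm:generic} and
Lemma \ref{lem:main}, for a generic $h$ the set $h(\M)$ is QS co-Hopfian
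and $h\notin\calF_k(\M,B_i)$ for all $i$ and $k$. By Lemma
\ref{lem:holder}, $h(\M)$ is then QS equivalent to no $B_i$, a
contradiction.
\end{proof}

The same proof works for $\Sier_n$ in $\R^{n+1}$.

\section{An Ahlfors regular geodesic example}\label{sec:regular}

Recall that a compact metric space is \emph{Ahlfors $s$-regular} if it has
a Borel measure for which balls of radius $r$, up to the diameter, have
measure comparable to $r^s$. It is \emph{quasiconvex} if any two points are
joined by a path of length at most a fixed multiple of their distance.

To prove Theorem \ref{thm:regular} we replace $\calH$ by a family of sponges
that all have these two properties. The sponges mix two substitution rules;
for constructions in this spirit see \cite{MTW,CE}. To recognize the
topological type we use Anderson's theorem, as in \cite{Hak}.

\begin{theorem}[Anderson \cite{And}]\label{thm:anderson}
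A locally connected continuum of topological dimension $1$, with no local
cut points and no nonempty planar open subsets, is homeomorphic to $\M$.
\end{theorem}

\subsection{Construction}
Let $\calQ$ be the family of closed $9$-adic subcubes of $[0,1]^3$. Those of
generation $n\geq0$ have side $9^{-n}$. Index the $9^3$ children of a cube by
their positions $(a,b,c)\in\{-4,\dots,4\}^3$, and consider two rules.
\begin{itemize}
\item[] \emph{Rule $0$}: discard the children with at least two indices
equal to $0$.
\item[] \emph{Rule $1$}: discard the children $(a,b,0)$ with
$|a|,|b|\leq2$.
\end{itemize}
Rule $0$ drills three tunnels, while Rule $1$ makes a cavity. Each discards
$25$ children and keeps $704$. Both have the following properties.
\begin{itemize}
\item[(P1)] The children meeting an edge of the parent are kept, and so are
the eight children with indices in $\{3,4\}^3$.
\item[(P2)] Any two kept children are joined by a chain of kept children in
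which consecutive members share a face.
\item[(P3)] A vertex of a child that is not a vertex of the parent lies in
two kept children that share a face.
\end{itemize}
Property (P1) is immediate. For (P2), note that increasing the absolute
value of an index of a kept child gives a kept child. So one can walk to a
corner, and then along the edges. Property (P3) follows from (P1) if the
vertex is on an edge of the parent. Otherwise, after possibly exchanging the
first two coordinates, it lies in children $(a,b,c)$ and $(a+1,b,c)$ with
$b,c\neq0$, and these are kept.

Let $\Omega=\{0,1\}^{\calQ}$, a compact metrizable space in the product
topology. Given $\omega\in\Omega$ and $Q\in\calQ$, apply Rule $\omega(Q)$
to $Q$, then Rule $\omega(C)$ to each kept child $C$, and so on. We call $Q$
and the cubes kept in this process the \emph{cells of $Q$}, and denote the
limit set by $K_\omega(Q)$. It is the union of the sets $K_\omega(C)$ over
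the cells $C$ of $Q$ of any one generation. By (P1) it contains the edges of
all these cells. It depends continuously on $\omega$ in the Hausdorff
metric. We write $K_\omega=K_\omega([0,1]^3)$.

\begin{lemma}\label{lem:dimension}
Let $\omega\in\Omega$ and $Q\in\calQ$.
\begin{itemize}
\item[(a)] If $\omega=1$ on all but finitely many subcubes of $Q$, then
$K_\omega(Q)$ contains a square.
\item[(b)] If, for infinitely many $n$, $\omega=0$ on all subcubes of $Q$ of
generation $n$, then $K_\omega(Q)$ has topological dimension $1$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:sponge}
Every $K_\omega$ is quasiconvex and Ahlfors $s$-regular, with
$s=\log_9704$. It has no local cut points and no nonempty planar open
subsets.
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
For disjoint $A,B\in\calQ$, let $\mathcal G_k(A,B)$ be the set of $\omega$
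for which there is a $k$-map $K_\omega(A)\to K_\omega(B)$. It is closed by
Lemma \ref{lem:limit}. Every nonempty open subset of $\Omega$ contains an
$\omega$ that equals $1$ on all but finitely many subcubes of $A$, and $0$
on all but finitely many subcubes of $B$. For this $\omega$, Lemma
\ref{lem:dimension} shows that $K_\omega(A)$ does not embed in
$K_\omega(B)$, since a square has dimension $2$. So $\mathcal G_k(A,B)$ is
nowhere dense.

The hypothesis of Lemma \ref{lem:dimension}(b), with $Q=[0,1]^3$, defines a
dense $G_\delta$ subset of $\Omega$. By Baire's theorem it contains an
$\omega$ outside all the sets $\mathcal G_k(A,B)$. Let $K=K_\omega$.
Quasiconvexity implies that $K$ is connected and locally connected. By
Lemmas \ref{lem:dimension} and \ref{lem:sponge} and Theorem
\ref{thm:anderson}, $K$ is homeomorphic to $\M$.

Suppose $f:K\to K$ is a QS embedding other than the identity. It is a
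$k$-map for some $k$, and there is a nonempty open set $V\subset K$ with
$\delta=\dist(V,f(V))>0$. Choose a generation whose cells have diameter less
than $\delta/2$. As $B$ ranges over these cells, the finitely many closed
sets $f^{-1}(K_\omega(B))$ cover $V$. One of them therefore contains a
nonempty open subset of $V$, and hence contains a set
$K_\omega(A)\subset V$, where $A$ is a cell of diameter less than
$\delta/2$. Since $A$ meets $V$ and $B$ meets $f(V)$, the cubes $A$ and $B$
are disjoint. Thus $\omega\in\mathcal G_k(A,B)$, a contradiction.

Finally, give $K$ its path metric. By quasiconvexity this metric is
bi-Lipschitz equivalent to the Euclidean one, so it is Ahlfors regular and
has the same QS self-embeddings. It is geodesic because $K$ is compact.
\end{proof}

\subsection{Properties of the sponges}

\begin{proof}[Proof of Lemma \ref{lem:dimension}]
(a) Rule $1$ keeps all children that meet the boundary of the parent. Hence
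$K_\omega(Q)$ contains the boundary of every sufficiently small cell of $Q$.

(b) Fix one of the given $n$. An \emph{axis} of a cube is a segment joining
the centers of opposite faces. Under Rule $0$ no kept child meets an axis of
its parent. Also, an axis of one cube can meet another cube of the same
generation only at the center of a common face. Hence $K_\omega(Q)$ misses
the axes of all its cells of generation $n$. Project each of these cells
radially from its center to its boundary, and then each face radially from
its center to its boundary. This defines a continuous map from
$K_\omega(Q)$ to a finite graph, which moves points by at most
$\sqrt3\cdot9^{-n}$. The graph has arbitrarily fine open covers in which no
point lies in more than two sets. Pulling them back, and letting
$n\to\infty$, we get such covers of $K_\omega(Q)$. So its dimension is at
most $1$, and equality holds because it contains a segment.
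\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sponge}]
Write $K=K_\omega$. Below, ``cell'' means a cell of $[0,1]^3$.

\emph{Regularity.} Choose nested cells by picking one of the $704$ kept
children uniformly at random at each step, and let $\mu$ be the distribution
of the limit point. A ball centered in $K$ of radius
$r\in(9^{-n-1},9^{-n}]$ contains a cell of generation $n+2$ and meets a
bounded number of cells of generation $n$. Its measure is therefore
comparable to $704^{-n}$, and so to $r^s$.

\emph{Quasiconvexity.} Let $C$ be a cell of generation $n$. By (P1) and
(P2), the edges of its kept children form a connected graph in $K$ that
contains the vertices of $C$ and has length at most $L9^{-n}$, for an
absolute constant $L$. Descending through nested cells, we can join any
vertex of $C$ to any point of $K_\omega(C)$ by a path in $K$ of length at
most $2L9^{-n}$. Given distinct $x,y\in K$, let $n\geq0$ be the largest
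integer with $|x-y|<9^{-n}$, or $n=0$ if there is none. Choose cells $C,C'$
of generation $n$ with $x\in K_\omega(C)$ and $y\in K_\omega(C')$. These
cells intersect, so they have a common vertex. Through it we obtain a path
from $x$ to $y$ of length at most $4L9^{-n}\leq36L|x-y|$.

\emph{Nonplanarity.} By (P1), every nonempty open subset of $K$ contains the
edges of a $2\times2\times2$ block of cells. Along these edges, join the
center of the block to the centers of its six faces, and join the centers of
adjacent faces through the midpoint of their common side. This embeds a
simple graph with $7$ vertices and $18$ edges. It is not planar, since
$18>3\cdot7-6$.

\emph{No local cut points.} Fix $p\in K$ and $n\geq0$, and let $\calC$ be
the family of cells of generation $n$ containing $p$. The set
$S=\bigcup_{C\in\calC}K_\omega(C)$ is a neighborhood of $p$ in $K$, which is
small if $n$ is large. It suffices to show that $S\setminus\{p\}$ is
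connected. Call a family of cells of one generation \emph{linked} if any two
members are joined by a chain of members in which consecutive cells share
an edge.

We claim that $\calC$ is linked. If $C,C'\in\calC$ share no edge, then they
are opposite cubes at the vertex $p$, and any third member of $\calC$ shares
an edge with both. To find a third member, apply (P3) to the smallest
ancestor of $C$ that does not have $p$ as a vertex. This gives two cells at
$p$ that share a face. By (P1), their subcubes of generation $n$ at the
corner $p$ belong to $\calC$. These also share a face, so they are not the
pair $C,C'$. The claim follows.

By (P1) and (P2), the kept children of the members of a linked family again
form a linked family. Let $G_m$, $m\geq n$, be the union of the edges of the
cells of generation $m$ that descend from $\calC$. The union of the edges of
a cube stays connected when a point is removed, so $G_m\setminus\{p\}$ is
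connected. These sets increase with $m$, and their union is a dense subset
of $S\setminus\{p\}$. Hence $S\setminus\{p\}$ is connected.
\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{Other continua}
Every finite-dimensional continuum embeds in some $[0,1]^{N-1}$ by the
Menger--N\"obeling theorem \cite{HW}, and so embeds in $[0,1]^N$ as a
nowhere dense set. By Theorem \ref{thm:generic} and Lemma \ref{lem:holder},
it has a homeomorphic copy in $\R^N$ whose only QS self-embedding is the
identity. This applies, for instance, to the Menger compacta of all
positive dimensions.

\subsection{Gromov hyperbolic spaces and groups}
As explained in \cite[Section~1]{Mer}, a compact QS co-Hopfian space is the
boundary of a visual, roughly geodesic Gromov hyperbolic space that is
quasi-isometrically co-Hopfian. Thus Theorems \ref{thm:menger} and
\ref{thm:sierpinski} also give \cite[Theorems~1.7 and~1.8]{Hak}. Our
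examples have no symmetries, so they do not bear on the corresponding
problem for boundaries of hyperbolic groups \cite[Problem~1.11]{KL}.

\subsection{Slit spaces}
A category argument does not decide whether a given space is QS co-Hopfian.
In particular, we have not reproved the results of \cite{Mer,Hak} that
concern the slit spaces themselves, such as
\cite[Theorems~1.5 and~1.6]{Hak}.

\end{document}
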